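\documentclass[11pt]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}[section]
\newtheorem{lemma}[thma]{Lemma}
\newtheorem{prop}[thma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The scaling window of an anti-ferromagnetic Ising model]{A determinantal proof of the scaling window limit for an anti-ferromagnetic Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chhita's theorem that the particles on a horizontal line of a low temperature anisotropic anti-ferromagnetic Ising model converge to an explicit Pfaffian point process. The particles already form a determinantal process on the lattice, with a kernel governed by the phase of a single quadratic polynomial. A phase is bounded, so the limit follows from bounded convergence on one fixed contour, at the same time for all values of the anisotropy in the window, critical or not.
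\end{abstract}

\keywords{Dimer model, Fisher lattice, scaling window, determinantal point process, Pfaffian point process}

\maketitle

\section{Introduction}

\subsection{History}

Kasteleyn \cite{Kas} solved the dimer model by Pfaffians, and Fisher \cite{Fis} encoded the planar Ising model by dimers on a decorated graph. Chhita \cite{Chh} used this encoding to view the triangular anti-ferromagnet as a system of particles which are born and die in pairs. His main theorem identifies the law of the particles at a fixed time in a low temperature scaling window. The proof in \cite[Sections 4.2 and 7, Appendices B and C]{Chh}, which is the only one we know of, works with individual entries of the inverse Kasteleyn matrix. It starts from a table of cofactors. It then uses a chain of rationalizing substitutions at the critical anisotropy, and an analysis of the roots of a quartic at the other values.

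Our route is suggested by the XY spin chain \cite{LSM,BM}, whose relation to the triangular Ising model is classical; see \cite{SM,Pes,IL}. The ground state correlations of that chain are determinants built from the phase of a trigonometric polynomial. Stephenson \cite{Ste} found a symbol of the same kind for the spin correlations along a row of the triangular lattice. The closest work is that of Franchini and Abanov \cite{FA}. Their formula for the emptiness probability of the XY chain is the counterpart of Proposition~\ref{prop:lattice} below, and Lemma~\ref{lem:pf} is the rotation they use. What we add is a direct derivation of this structure for the dimer measure, and the observation that it removes the asymptotic analysis from Chhita's theorem. No result about spin chains is used.

\subsection{The dimer model and the particle model}

The \emph{Fisher lattice} $G$ is the honeycomb lattice with every vertex replaced by a triangle. The triangle edges have weight $1$. Of the honeycomb edges, the vertical ones ({\bf a} edges) have weight $a=x$ and the slanted ones ({\bf b} edges) have weight $b=ux$, where $x,u\in(0,1)$. On the torus $G_n$ made of $n\times n$ fundamental domains, choose a perfect matching with probability proportional to the product of its edge weights. The limit of these measures as $n\to\infty$ is denoted by $\mu^{u,x}$.

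Fix a horizontal row of {\bf a} edges and number them consecutively by $\Z$. There is a \emph{particle} at $j$ if the $j$th edge is not covered by a dimer. The \emph{scaling window} $(x,x^2)$ multiplies horizontal distances by $x$ and vertical distances by $x^2$, and sends $x$ to $0$. By translation invariance the choice of row does not matter, so the object of study is the point process
\[
\Xi_x=\sum_{j\,:\,\text{particle at }j}\delta_{xj}
\]
on $\R$. Weak convergence refers to the vague topology on point configurations.

\subsection{Results}

For $\g\in\R$ and small $x$, let $u_\g=(1-\sqrt{1-\g x^2})/(\g x^2)$, with $u_0=1/2$. When $u=u_\g$ we have
\begin{equation}\label{eq:u}
2u=1+\g b^2 .
\end{equation}
The \emph{critical} value of $u$ is $u_{-1}$ and the \emph{independent} value is $u_1$. Put
\[
q(p)=p^2+4p+2+2\g,\qquad Q(p)=q(p)q(-p)=4+8\g+4\g^2-12p^2+4\g p^2+p^4 .
\]
The roots of $Q$ are $\pm e_1$ and $\pm e_2$, where
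\[
e_1=2+\sqrt{2(1-\g)},\qquad
e_2=\begin{cases}2-\sqrt{2(1-\g)}&\text{if }\g\ge-1,\\ -2+\sqrt{2(1-\g)}&\text{if }\g<-1.\end{cases}
\]
For $\g>1$ we have $e_2=\overline{e_1}$. Let $\sqrt Q$ be the branch which is analytic off the segments $\pm[e_2,e_1]$ and asymptotic to $p^2$ at infinity. On the segment directed from $e_2$ to $e_1$ we use its boundary value from the left; for $\g<1$ this is $i\sqrt{|Q|}$. For $\g\neq1$ and $\alpha\ge0$, define
\[
E_1^\g(\alpha)=-\frac1{\pi i}\int_{e_2}^{e_1}\frac{2p\,e^{-\alpha p}}{\sqrt{Q(p)}}\,dp,\qquad
E_2^\g(\alpha)=-\frac1{\pi i}\int_{e_2}^{e_1}\frac{(-2-2\g-p^2)\,e^{-\alpha p}}{2\sqrt{Q(p)}}\,dp,
\]
and, with $\sgn 0=0$,
\[
e(\g)=-E_2^\g(0),\qquad k_\g(y)=\sgn(y)E_1^\g(|y|)-E_2^\g(|y|).
\]

\begin{thma}\label{thm:main}
Let $u=u_\g$ with $\g\in\R\setminus\{1\}$. As $x\to0$, the process $\Xi_x$ converges weakly to the Pfaffian point process with correlation functions $\Pf[M_\g(y_r,y_s)]_{r,s=1}^m$, where the antisymmetric kernel $M_\g$ is given, for $y\in\R$ and $\alpha>0$, by
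\[
M_\g(y,y)=\begin{pmatrix}0&e(\g)\\-e(\g)&0\end{pmatrix},\qquad
M_\g(y,y+\alpha)=\begin{pmatrix}-E_1^\g(\alpha)&-E_2^\g(\alpha)\\E_2^\g(\alpha)&E_1^\g(\alpha)\end{pmatrix}.
\]
This process is also determinantal, with correlation functions $\det[k_\g(y_s-y_r)]_{r,s=1}^m$. At $\g=-1$ we have $e(-1)=2/\pi$ and
\begin{align*}
E_1^{-1}(\alpha)&=I_0(4\alpha)-\mathbf L_0(4\alpha)=\frac1\pi\int_0^\pi e^{-4\alpha\sin\theta}\,d\theta,\\
E_2^{-1}(\alpha)&=I_1(4\alpha)-\mathbf L_{-1}(4\alpha)=-\frac1{\pi i}\int_0^\pi e^{i\theta-4\alpha\sin\theta}\,d\theta,
\end{align*}
where $I_\nu$ and $\mathbf L_\nu$ are the modified Bessel and Struve functions.
\end{thma}

This is \cite[Theorem 1.5]{Chh}, with the determinantal form added, the branch of $\sqrt Q$ made explicit, and two misprints corrected. First, the integral for $e(\g)$ is printed there with numerator $2-2\g+p^2$ in place of $-2-2\g-p^2$. The printed integral diverges at $\g=-1$, where the stated value is $2/\pi$. Second, $E_2^{-1}$ is printed with $I_0$ in place of $I_1$, which disagrees with the accompanying integral as $\alpha\to0$.

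\subsection{Overview of the paper}

Section~\ref{sec:setup} recalls the standard formula for local probabilities, which is also the starting point of \cite{Chh}. Section~\ref{sec:lattice} finds the law of the particles for fixed $u$ and $x$. Section~\ref{sec:window} takes the limit and proves Theorem~\ref{thm:main}, and Section~\ref{sec:con} records some by-products. A reader who grants the formula for local probabilities does not need the Appendix, where it is derived from Kasteleyn's theorem on a finite torus.

\section{Setup}\label{sec:setup}

\subsection{Local probabilities and notation}

The fundamental domain consists of a lower triangle $v_1v_2v_3$ and an upper triangle $v_4v_5v_6$, joined by the {\bf a} edge $v_3v_4$. Write $v+(m,n)$ for the translate of $v$ by $m(1,1)+n(-1,1)$. The {\bf b} edges join $v_6$ to $v_1+(1,0)$ and $v_5$ to $v_2+(0,1)$, and the $j$th edge of our row is $v_3v_4+(j,-j)$. With the Kasteleyn orientation of \cite{Chh}, the Fourier transform of the Kasteleyn matrix is
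\[
K(z,w)=\begin{pmatrix}
0&-1&1&0&0&b/z\\
1&0&-1&0&b/w&0\\
-1&1&0&a&0&0\\
0&0&-a&0&1&-1\\
0&-bw&0&-1&0&1\\
-bz&0&0&1&-1&0
\end{pmatrix},\qquad |z|=|w|=1 .
\]
We write $t=z/w$, and $\langle\,\cdot\,\rangle$ for the average over the unit circle in the variables shown as subscripts. Let $H(z,w)$ be the $2\times2$ block of $-aK(z,w)^{-1}$ in rows and columns $3,4$. It is integrable, and for distinct $j_1,\dots,j_m$ the \emph{local statistics formula} reads
\begin{equation}\label{eq:local}
\mu^{u,x}(\text{no particle at any of }j_1,\dots,j_m)=\Pf\Big[\big\langle t^{\,j_r-j_s}H\big\rangle_{z,w}\Big]_{r,s=1}^m .
\end{equation}
Formulas of this type are due to Kenyon \cite{Ken} and, for Fisher graphs, to Boutillier and de Tili\`ere \cite{BdT}; see also Li \cite{Li}. The last two papers concern ferromagnetic weights, so we verify \eqref{eq:local} for our weights in Appendix~\ref{app}.

\subsection{Pfaffians and determinants}

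\begin{lemma}\label{lem:pf}
Let $L=S+A$ be an $m\times m$ matrix, with $S$ symmetric and $A$ antisymmetric. Then
\[
\Pf\left[\begin{pmatrix}-A_{rs}&S_{rs}\\-S_{rs}&A_{rs}\end{pmatrix}\right]_{r,s=1}^m=\det L .
\]
\end{lemma}

\begin{proof}
Multiply each block on the left by $O=\frac1{\sqrt2}\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ and on the right by $O^T$. This preserves the Pfaffian because $\det O=1$. The blocks become $\left(\begin{smallmatrix}0&L_{sr}\\-L_{rs}&0\end{smallmatrix}\right)$, and the Pfaffian of the resulting matrix is $\det L^T$.
\end{proof}

\section{Thermodynamic Limit}\label{sec:lattice}

In this section $u,x\in(0,1)$ are arbitrary. For $|t|=1$, define the real quantities
\[
N=|1-b^2t|^2=(1-b^2)^2+b^2|1-t|^2,\qquad B=b^2|1+t|^2,\qquad \sigma=2b^2\im t,
\]
and set
\begin{equation}\label{eq:f}
f(t)=a^2N-B+2ia\sigma,\qquad g(t)=\frac{f(t)}{|f(t)|}.
\end{equation}
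Since $\sigma\ne0$ for $t\neq\pm1$ and $f(-1)>0$, the function $f$ can vanish only at $t=1$.

\begin{prop}\label{prop:lattice}
For distinct $j_1,\dots,j_m\in\Z$,
\[
\mu^{u,x}(\text{particles at }j_1,\dots,j_m)=\det[\kappa(j_s-j_r)]_{r,s=1}^m,\qquad
\kappa(n)=\Big\langle\frac{1-g(t)}2\,t^n\Big\rangle_t .
\]
\end{prop}

\begin{proof}
Put $\zeta=b(1-b^2)(z+w)$, $\tau=aN+\zeta$ and $P=a^2N+B+2a\re\zeta$. We have $|\zeta|^2=(1-b^2)^2B$ and $\sigma^2=b^2|1-t|^2B$, so $|\zeta|^2+\sigma^2=NB$. This gives the two identities
\begin{equation}\label{eq:squares}
|\tau|^2+\sigma^2=NP,\qquad (a^2N+B)^2-4a^2|\zeta|^2=|f|^2 .
\end{equation}

We find $H$ from a Schur complement. Setting coordinates $1,5$ and coordinates $2,6$ of $K(z,w)\xi$ equal to zero gives two $2\times2$ systems, with solutions
\[
\xi_2=\frac{\xi_3+b\xi_4/z}{1-b^2/t},\quad \xi_6=\frac{\xi_4+bw\xi_3}{1-b^2/t},\qquad
\xi_1=\frac{\xi_3-b\xi_4/w}{1-b^2t},\quad \xi_5=\frac{\xi_4-bz\xi_3}{1-b^2t}.
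\]
Coordinates $3$ and $4$ are then
\[
\xi_2-\xi_1+a\xi_4=\frac{-i\sigma\xi_3+\bar\tau\xi_4}N,\qquad
\xi_5-\xi_6-a\xi_3=\frac{-\tau\xi_3+i\sigma\xi_4}N .
\]
Inverting this map of $(\xi_3,\xi_4)$ with the first identity in \eqref{eq:squares}, we obtain
\begin{equation}\label{eq:H}
H=\frac aP\begin{pmatrix}-i\sigma&\bar\tau\\-\tau&i\sigma\end{pmatrix}.
\end{equation}

Now fix $t\ne1$, put $z=tw$ and average over $w$. Only $\zeta$ varies, and it is uniform on a circle centered at $0$. Hence $\langle\im\tau/P\rangle_w=0$ by symmetry. For $c>d\ge0$ the mean of $1/(c+d\cos\theta)$ is $(c^2-d^2)^{-1/2}$, so the second identity in \eqref{eq:squares} gives $\langle1/P\rangle_w=1/|f|$. As $2a\re\tau=P+\re f$ and $2a\sigma=\im f$, it follows that
\[
\langle H\rangle_w=\frac12\begin{pmatrix}-i\im g&1+\re g\\-1-\re g&i\im g\end{pmatrix}.
\]
Since $g(1/t)=\overline{g(t)}$, the Pfaffian in \eqref{eq:local} is that of Lemma~\ref{lem:pf} with $L_{rs}=\langle\frac12(1+g)\,t^{\,j_r-j_s}\rangle_t$. Thus the probability that a given subset of the $m$ sites is empty is the corresponding principal minor of $L$. By inclusion-exclusion, all $m$ sites are occupied with probability $\det(I-L)=\det[\kappa(j_r-j_s)]$, and transposing gives the statement.
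\end{proof}

\section{Location of Particles in the Scaling Window}\label{sec:window}

From now on $u=u_\g$ with $\g\ne1$ fixed. It remains to find the limit of the single function $\kappa$.

\begin{lemma}\label{lem:limit}
There is a constant $C$ such that $|\kappa(n)|\le Cx$ for all $n\in\Z$ and all small $x$. As $x\to0$, we have $\kappa(0)/x\to k_\g(0)$, and $\kappa(n)/x\to k_\g(y)$ whenever $nx\to y\ne0$.
\end{lemma}

\begin{proof}
Parametrize the unit circle by $t=(2-xp)/(2+xp)$ with $p\in i\R$, and let $D=1-x^2p^2/4$. Then $|1+t|^2=4/D$, $|1-t|^2=-x^2p^2/D$ and $i\im t=-xp/D$. Substituting in \eqref{eq:f} gives
\[
f=-\frac{x^2b^2}{D}\,q_x(p),\qquad q_x(p)=\frac{(1+b^2)^2}{4u^2}\,p^2+4p+\frac{4u^2-(1-b^2)^2}{b^2}.
\]
By \eqref{eq:u} the constant term is $(1+\g)(2+(\g-1)b^2)$, so the coefficients of $q_x$ converge to those of $q_0:=q$. In the variable $p$, the function $g$ becomes $h_x=-q_x/|q_x|$, and
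\[
h_x(p)^2=\frac{q_x(p)}{q_x(-p)} .
\]
This ratio is $1+O(1/p)$ for large complex $p$, uniformly in small $x\ge0$. Fix $R>|e_1|$ so that it lies within $1/2$ of $1$ for $|p|\ge R$. Since $h_x\to1$ at $\pm i\infty$, the principal square root of the ratio continues $h_x$ analytically to $|p|\ge R$. Let $\Gamma$ be the counterclockwise boundary of the half disc $\{|p|\le R,\ \re p\ge0\}$. On $\Gamma\setminus\{0\}$ we have $|h_x|\le2$ and $h_x\to h_0$ pointwise.

Let $n\ge1$. In the closed right half plane, $t^n/D=t^{n-1}(1+xp/2)^{-2}$ is analytic, has modulus at most $1$, and is $O(p^{-2})$ at infinity. We may therefore move the two parts of the imaginary axis with $|p|\ge R$ onto the arc of $\Gamma$:
\begin{equation}\label{eq:contour}
\frac{\kappa(\pm n)}x=\frac1{4\pi i}\int_{-i\infty}^{i\infty}\big(1-h_x(\pm p)\big)\frac{t^n}{D}\,dp
=\frac1{4\pi i}\oint_\Gamma h_x(\pm p)\,\frac{t^n}D\,dp .
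\end{equation}
The right side is bounded uniformly in $n$ and $x$. If $nx\to\alpha$, then $t^n/D\to e^{-\alpha p}$, and by bounded convergence the right side tends to
\begin{equation}\label{eq:kpm}
k^\pm(\alpha)=\frac1{4\pi i}\oint_\Gamma h_0(\pm p)\,e^{-\alpha p}\,dp .
\end{equation}
For $n=0$ the deformation crosses the pole $p=2/x$ of $1/D$. This adds $(1-\eta^{\pm1})/(2x)$ to the right side of \eqref{eq:contour}, where $\eta=h_x(2/x)=1+O(x)$. The sum of these two terms is $-(\eta-1)^2/(2x\eta)=O(x)$. Averaging over the sign gives $\kappa(0)/x\to\frac12(k^+(0)+k^-(0))$.

Finally, $h_0(\pm p)=q(\pm p)/\sqrt{Q(p)}$ on $\Gamma\setminus\{0\}$, because both sides have the same square and are continued from the value $1$ at infinity. That square has at most simple poles, and is regular at $0$. So we may shrink $\Gamma$ onto the two sides of $[e_2,e_1]$, also when $e_2=0$. The left side is traversed from $e_1$ to $e_2$, and the two sides contribute equally. Hence
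\[
k^\pm(\alpha)=-\frac1{2\pi i}\int_{e_2}^{e_1}\frac{p^2+2+2\g\pm4p}{\sqrt{Q(p)}}\,e^{-\alpha p}\,dp=\pm E_1^\g(\alpha)-E_2^\g(\alpha).\qedhere
\]
\end{proof}

The passage from kernels to point processes is the usual argument with Hadamard's inequality, as in \cite{Bou,Chh}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lattice}, the $m$th factorial moment measure of $\Xi_x$ has mass $\det[\kappa(j_s-j_r)]$ at $(xj_1,\dots,xj_m)$; both vanish if two indices agree. Spreading each mass over a cube of side $x$ gives the density
\[
\det\big[x^{-1}\kappa(\lfloor y_s/x\rfloor-\lfloor y_r/x\rfloor)\big]_{r,s=1}^m .
\]
By Lemma~\ref{lem:limit} and Hadamard's inequality, this is at most $C^mm^{m/2}$, and at distinct points it converges to $\rho_m=\det[k_\g(y_s-y_r)]$. So the factorial moment measures converge vaguely to $\rho_m\,dy$, and every moment of the number of particles in a bounded interval stays bounded. The family $\Xi_x$ is therefore tight, and by uniform integrability every subsequential limit $\Xi$ has correlation functions $\rho_m$. For continuous $\phi:\R\to[0,1]$ of compact support, the bound $\rho_m\le C^mm^{m/2}$ justifies the expansion
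\[
\E\prod_{y\in\Xi}(1-\phi(y))=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\R^m}\rho_m(y_1,\dots,y_m)\prod_{r=1}^m\phi(y_r)\,dy .
\]
These expectations determine the law of $\Xi$, so $\Xi_x$ converges weakly. Lemma~\ref{lem:pf} with $L_{rs}=k_\g(y_s-y_r)$ shows that $\rho_m=\Pf[M_\g(y_r,y_s)]$.

When $\g=-1$, the segment is $[0,4]$ and $\sqrt{Q}=ip\sqrt{16-p^2}$ on it. Putting $p=4\sin\theta$ gives
\[
E_1^{-1}(\alpha)=\frac2\pi\int_0^{\pi/2}e^{-4\alpha\sin\theta}d\theta,\qquad
E_2^{-1}(\alpha)=-\frac2\pi\int_0^{\pi/2}\sin\theta\,e^{-4\alpha\sin\theta}d\theta=\frac14\frac{d}{d\alpha}E_1^{-1}(\alpha).
\]
Thus $e(-1)=2/\pi$, and the symmetry $\theta\mapsto\pi-\theta$ gives the integrals over $[0,\pi]$. The first integral is the standard representation of $I_0(4\alpha)-\mathbf L_0(4\alpha)$, and $I_0'=I_1$, $\mathbf L_0'=\mathbf L_{-1}$; see \cite[Chapters 10 and 11]{NIST}.
\end{proof}

\section{Conclusion}\label{sec:con}

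The choice $u=u_\g$ entered only through the convergence $q_x\to q$. Theorem~\ref{thm:main} therefore holds whenever $u=\frac12+\g x^2/8+o(x^2)$.

The assumption $\g\ne1$ was used only to shrink $\Gamma$. At $\g=1$ we have $h_0=(p+2)/(p-2)$, and \eqref{eq:kpm} gives $k^+(\alpha)=2e^{-2\alpha}$ and $k^-=0$. For ordered points the limiting matrix is triangular with unit diagonal, so the limit is the Poisson process of intensity one. This agrees with the independence found in \cite[Section 6]{Chh}.

All of this concerns one horizontal line. We do not address the question, raised in \cite{Chh}, of the limit of the full space-time picture for $\g\ne1$.

\appendix

\section{The Local Statistics Formula}\label{app}

We derive \eqref{eq:local} following the scheme of \cite{BdT}, using only the algebraic identities \eqref{eq:squares} and \eqref{eq:H} from Section~\ref{sec:lattice}. Here $u$, $x$ and the set $F$ of the $m$ edges are fixed, and constants may depend on them.

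Let $Z_n$ be the partition function of $G_n$. For $\omega\in\{\pm1\}^2$, let $K_\omega$ be the Kasteleyn matrix of $G_n$ with the periodic or antiperiodic boundary conditions specified by $\omega$. The terms of $\Pf K_\omega$ are the weights of the matchings, up to sign, so $|\Pf K_\omega|\le Z_n$. Let $W_\omega$ be the sum of the terms whose matching contains $F$. Kasteleyn's theorem for the torus (\cite{Kas,Tes}; see \cite[Theorem 4]{BdT}) holds for all positive weights. It provides signs $\epsilon_\omega$ such that
\[
Z_n=\frac12\sum_\omega\epsilon_\omega\Pf K_\omega,\qquad
\mathbb P_{G_n}(F\text{ is covered})=\frac1{2Z_n}\sum_\omega\epsilon_\omega W_\omega .
\]
The block eliminated in Section~\ref{sec:lattice} has determinant $N$, so $\det K(z,w)=P$. By Fourier transform, $\det K_\omega$ is the product of $P$ over the grid $\{z^n=\omega_1,\ w^n=\omega_2\}$. If this is nonzero, Jacobi's identity shows that $W_\omega/\Pf K_\omega$ is the right side of \eqref{eq:local} with the average taken over this grid. The coefficients $\epsilon_\omega\Pf K_\omega/(2Z_n)$ are bounded and sum to $1$. So if $P$ has no zero, \eqref{eq:local} follows from the convergence of Riemann sums.

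By \eqref{eq:squares}, $P=0$ means $\sigma=\tau=0$. This happens only if $z=w=-1$ and $a(1-b^2)=2b$, that is, $u=u_{-1}$. In that case let $d$ be the distance to $(-1,-1)$. The functions $\sigma$ and $\im\tau$ have independent differentials at that point, so $P\ge cd^2$ and $H=O(P^{-1/2})=O(1/d)$. Thus $H$ is integrable, and its Riemann sums converge once the point $(-1,-1)$ is omitted. Exactly one of the four grids contains this point. For that grid $\Pf K_\omega=0$, and it suffices to show that $W_\omega=o(Z_n)$. Let $\Pi$ be the product of $P^{1/2}$ over its other points.

Replace $a$ by a nearby real number $a'$, keeping $b$ fixed. At $(-1,-1)$ we then have $P=N(a'-a)^2$ and $H=\frac{a'}{a'-a}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This point contributes to the matrix in \eqref{eq:local} a fixed antisymmetric matrix of rank two, multiplied by $a'/(n^2(a'-a))$. A Pfaffian is an affine function of such a multiplier. Multiplying by $\Pf K_\omega$ and letting $a'\to a$ gives
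\[
|W_\omega|\le Cn^{-2}\,\Pi .
\]
To bound $\Pi$, take instead $a'=ae^{i\delta}$ with $\delta=n^{-3/2}$. The bound $|\Pf K_\omega|\le Z_n$ persists because $|a'|=a$. The determinant of $K(z,w)$ becomes $P'=a'^2N+B+2a'\re\zeta$, and
\[
|P'|\ge\re(e^{-i\delta}P')=P-(a^2N+B)(1-\cos\delta)\ge P-C\delta^2 .
\]
The sum of $1/P$ over the grid points other than $(-1,-1)$ is $O(n^2\log n)=o(\delta^{-2})$. So for large $n$ the product of $|P'|$ over these points is at least $\Pi^2/2$. At $(-1,-1)$ we have $|P'|=N|a'-a|^2\ge c\delta^2$. Hence $\Pi\le CZ_n/\delta$, and $|W_\omega|\le Cn^{-1/2}Z_n$, as required. \qed

\end{document}
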